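# RECONSTRUCTING BRAIDED HOPF ALGEBRAS FROM ARBITRARY LEFT COSET REPRESENTATIVES

Claude

*Autonomous unpublished manuscript*

**ABSTRACT** Beggs attached a non-trivially associated braided category $\mathcal D$ to a set $M$ of coset representatives for a subgroup $G$ of a finite group $X$. When $M$ has left division, he found a braided Hopf algebra in $\mathcal D$ whose action encodes the category. We drop both finiteness and left division. In every case we give explicitly a braided Hopf algebra acting on $\mathcal D$ through which all other actions factor, and we find necessary and sufficient conditions for $\mathcal D$ to be recovered from such an action. The construction rests on a reconstruction theorem for the centre of the ind-completion of a tensor category, which need not be finite or semisimple.

## 1 INTRODUCTION

The main result of [1] is the construction of a braided category $\mathcal D$ from coset representatives, and of a braided Hopf algebra in $\mathcal D$ whose action contains all the structure of the objects. The group $X$ is finite there, and the set $M$ of representatives must have left division, which is used to define the grading on the Hopf algebra. For some subgroups no choice of $M$ has this property. This paper finds the exact range in which the result holds.

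For finite $X$, Al-Shomrani and Beggs [2] showed that $\mathcal D$ is modular and is equivalent to the representations of the Drinfeld double of $X$. They studied the Hopf algebra further in [3]. Given that equivalence, Majid's reconstruction theory [4, 5] supplies a Hopf algebra in $\mathcal D$, as it does in any finite braided tensor category. In the centre of a finite tensor category this Hopf algebra is isomorphic to the coend of Majid and Lyubashenko [4, 6], because the centre is factorisable [8, 9]. These results need finiteness. They also do not say whether the linear operators given by the action determine $\mathcal D$, and we shall see that this depends on $M$.

Let $X$ be any group. Write $X_f$ for the subgroup of elements with finitely many conjugates, $R(X)$ for the algebra of matrix coefficients of finite dimensional representations, and $X_0$ for the intersection of the kernels of these representations. For every $G$ and $M$ we give formulae making $D=R(X)\otimes kX_f$ a braided Hopf algebra acting on $\mathcal D$. Every action of a bialgebra on $\mathcal D$ factors uniquely through $D$ (Theorem 6.1). Under the hypotheses of [1], $D$ is the Hopf algebra of [1].

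One would like $\mathcal D$ always to be recoverable from such an action. This is false, and Theorem 7.1 gives the complete answer. It has two parts, since an object of $\mathcal D$ has an underlying object in the category $\mathcal C$ of $M$-graded representations of $G$, as well as an underlying vector space.

* Some bialgebra determines $\mathcal D$ over $\mathcal C$ if and only if $X=GX_f$ and $G\cap X_0=\{e\}$.
* Some bialgebra determines $\mathcal D$ over vector spaces, as in [1], if and only if $X=X_f$, $X_0=\{e\}$, and each conjugacy class is strongly connected by the arrows $y\to y'$ with $y'\in GyM$.

In both cases $D$ itself serves. For a subgroup of order two in $S_4$ the second condition can be met although left division is impossible. For the same subgroup of $A_4$ it can never be met.

The universal property is not special to groups. For a tensor category $\mathcal A$ we prove that the coend of $Z(\mathcal A)$ acts faithfully on $Z(\mathrm{Ind}\,\mathcal A)$ and is universal among all bialgebras acting there (Theorem 5.4). It determines that category over $\mathrm{Ind}\,\mathcal A$ exactly when $Z(\mathcal A)\to\mathcal A$ is surjective (Theorem 5.5). Universal acting bialgebras go back to Sweedler [14], and [15] treats actions on an object of a braided category. Our contribution is the identification of the universal one for a whole centre. The proof extends to infinite categories the link between factorisability and comodules over a coend used in [9].

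Throughout $k$ is a field. Groups are discrete, and vector spaces may have any dimension.

## 2 A braided tensor category

Let $G$ be a subgroup of a group $X$, and let $M$ contain one element of each coset $Gx$. As in the definition of $\mathcal D$ in [1], we normalise by $e\in M$. We write $y^x=x^{-1}yx$, and factorise each $y\in X$ as $y=|y|^{-1}\langle y\rangle$ with $|y|\in G$ and $\langle y\rangle\in M$. For $s,t\in M$ put $s\cdot t=\langle st\rangle$ and $\tau(s,t)=st(s\cdot t)^{-1}$. *Left division* means that each map $p\mapsto s\cdot p$ is bijective. The next definition collects the formulae of [1, §7].

**Definition 2.1** An object of $\mathcal D$ is a right representation $V$ of $X$, with an $X$-grading such that $\|\xi\triangleleft x\|=\|\xi\|^x$ for homogeneous $\xi$. Morphisms preserve the action and the grading. We write $\|\xi\|=|\xi|^{-1}\langle\xi\rangle$. The tensor product, associator and braiding are given by
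$$
\begin{aligned}
\|\xi\otimes\eta\|&=|\eta|^{-1}\|\xi\|\langle\eta\rangle ,\\
(\xi\otimes\eta)\triangleleft x&=\xi\triangleleft\langle\eta\rangle x\langle\eta\triangleleft x\rangle^{-1}\otimes\eta\triangleleft x ,\\
\Phi((\xi\otimes\eta)\otimes\zeta)&=\xi\triangleleft\tau(\langle\eta\rangle,\langle\zeta\rangle)\otimes(\eta\otimes\zeta),\\
\Psi(\xi\otimes\eta)&=\eta\triangleleft\langle\xi\triangleleft|\eta|\rangle^{-1}\otimes\xi\triangleleft|\eta| .
\end{aligned}
$$
Keeping only the action of $G$ and the $M$-grading $\langle\xi\rangle$ gives the underlying object in $\mathcal C$.

Let $\mathcal D_0$ be the case $G=X$, $M=\{e\}$. This is the usual braided category of crossed modules. It has trivial associator, the diagonal action on tensor products, and
$$\|\xi\otimes\eta\|=\|\eta\|\,\|\xi\|,\qquad \Psi(\xi\otimes\eta)=\eta\otimes\xi\triangleleft\|\eta\|^{-1}.$$
For finite groups the following is essentially the equivalence of [2].

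**Proposition 2.2** *The category $\mathcal D$ is braided. The identity functor together with $J(\xi\otimes\eta)=\xi\triangleleft\langle\eta\rangle\otimes\eta$ is a braided equivalence from $\mathcal D$ to $\mathcal D_0$.*

**Proof** The map $J$ is natural and bijective, and is the identity if either factor is the unit object. In $\mathcal D_0$ the grade of $J(\xi\otimes\eta)$ is $\|\eta\|\,\|\xi\|^{\langle\eta\rangle}=|\eta|^{-1}\|\xi\|\langle\eta\rangle$. Also $J((\xi\otimes\eta)\triangleleft x)=\xi\triangleleft\langle\eta\rangle x\otimes\eta\triangleleft x$.

Applying $J$ twice to $(\xi\otimes\eta)\otimes\zeta$, or to its image under $\Phi$, gives $\xi\triangleleft\langle\eta\rangle\langle\zeta\rangle\otimes\eta\triangleleft\langle\zeta\rangle\otimes\zeta$. Finally $J\Psi(\xi\otimes\eta)=\eta\otimes\xi\triangleleft|\eta|$, which is the braiding of $\mathcal D_0$ applied to $J(\xi\otimes\eta)$. So the whole structure is transported from $\mathcal D_0$ by $J$. □

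In abstract formulae we omit associators, and denote an identity morphism by its object.

**Definition 2.3** Let $B$ be a bialgebra in a braided category. For $b:V\otimes B\to V$ and $b':V'\otimes B\to V'$ put
$$b*b'=(b\otimes b')(V\otimes\Psi_{V',B}\otimes B)(V\otimes V'\otimes\Delta).$$
An *action of $B$ on the category* is a family of right module structures $\alpha_V:V\otimes B\to V$ in the category, natural in $V$, with $\alpha_{\mathbf 1}=\epsilon$ and $\alpha_{V\otimes V'}=\alpha_V*\alpha_{V'}$.

**Definition 2.4** Suppose that the category has a forgetful functor to $\mathcal U$, where $\mathcal U$ is vector spaces, $\mathcal C$, or the category $\widehat{\mathcal A}$ of the next section. An acting bialgebra *determines the category over* $\mathcal U$ if every $\mathcal U$-subobject of an object $V$ which is stable under $\alpha_V$ is a subobject in the category itself.

By considering graphs, we see that any $\mathcal U$-morphism commuting with such an action is a morphism in the category. The category is then a full subcategory of the representations of $B$, closed under subrepresentations. The Hopf algebra of [1] acts by all the group elements and all the projections onto graded pieces, so it determines $\mathcal D$ over vector spaces.

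## 3 The centre of a tensor category

In Sections 3 to 5, $\mathcal A$ is a tensor category as in [13]. Thus it is essentially small, $k$-linear, abelian and rigid monoidal, with simple unit, finite dimensional morphism spaces and objects of finite length. We assume that each simple object has endomorphism ring $k$. This is automatic if $k$ is algebraically closed, and it holds for graded vector spaces over any field.

Put $\widehat{\mathcal A}=\mathrm{Ind}\,\mathcal A$, and call the objects of $\mathcal A$ *finite*. Every object of $\widehat{\mathcal A}$ is the directed union of its finite subobjects. Filtered colimits are exact, and $\otimes$ is exact and preserves colimits. Duals have ${\rm ev}:Y^*\otimes Y\to\mathbf 1$ and ${\rm coev}:\mathbf 1\to Y\otimes Y^*$. Morphisms are in $\widehat{\mathcal A}$ unless we say otherwise.

An object of the centre $\mathcal Z=Z(\widehat{\mathcal A})$ is an object $V$ with a *half braiding*. This is a natural family $\sigma_{V,A}:V\otimes A\to A\otimes V$ such that
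$$\sigma_{V,\mathbf 1}={\rm id},\qquad \sigma_{V,A\otimes A'}=(A\otimes\sigma_{V,A'})(\sigma_{V,A}\otimes A').$$
These maps are automatically invertible, by duality for finite $A$ and by taking colimits in general. The braiding of $\mathcal Z$ is $\sigma$, and its finite objects form the rigid category $Z(\mathcal A)$.

We use the description of free objects due to Day and Street [10]; see also [11]. The forgetful functor $\mathcal Z\to\widehat{\mathcal A}$ has the left adjoint
$$F(A)=\int^{Y\in\mathcal A}Y^*\otimes A\otimes Y .$$
If $i_Y$ are the maps into this coend, the unit is $j_A=i_{\mathbf 1}$ and
$$\sigma_{F(A),Y'}(i_Y\otimes Y')=(Y'\otimes i_{Y\otimes Y'})({\rm coev}_{Y'}\otimes Y^*\otimes A\otimes Y\otimes Y').\tag{1}$$
For $V\in\mathcal Z$ and $g:A\to V$, the unique $\hat g:F(A)\to V$ in $\mathcal Z$ with $\hat gj_A=g$ is given by
$$\hat g\,i_Y=({\rm ev}\otimes V)(Y^*\otimes\sigma_{V,Y})(Y^*\otimes g\otimes Y).\tag{2}$$

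Put $E=F(\mathbf 1)$ and $j=j_{\mathbf 1}$. Then $E$ is a coalgebra in $\mathcal Z$, with $\Delta j=j\otimes j$ and $\epsilon j={\rm id}$. It coacts on every $A$ by $\rho_A=\sigma_{E,A}(j\otimes A)$. For finite $A$ this is the usual coaction $(A\otimes i_A)({\rm coev}\otimes A)$ of a coend.

**Lemma 3.1** *Let $V,V'\in\mathcal Z$. Every $g:V\to V'$ in $\widehat{\mathcal A}$ can be written as $g'(j\otimes V)$, with $g':E\otimes V\to V'$ in $\mathcal Z$.*

**Proof** Extend $j\otimes V$ to $\kappa:F(V)\to E\otimes V$ in $\mathcal Z$. By (1) and (2), $\kappa\, i_Y=(i_Y\otimes V)(Y^*\otimes\sigma_{V,Y})$, so $\kappa$ is invertible. Take $g'=\hat g\kappa^{-1}$. □

The next proof is a descent argument of the kind used by Deligne [12] and Lyubashenko [7].

**Lemma 3.2**

*(a) Each $j_A$ is a monomorphism.*

*(b) Each finite right $E$-comodule is a quotient of a comodule $(A\otimes P,\,A\otimes\rho_P)$ with $A$ and $P$ finite.*

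*(c) If $A$ and $Y$ are finite and $\rho_A$ lands in $A\otimes{\rm im}(i_Y)$, then $A$ is a subquotient of some $Y^{\oplus n}$. In particular, for any finite $A$, the kernel of $\rho_A-A\otimes j$ is a direct sum of copies of $\mathbf 1$.*

**Proof** Choose a finite object with $\mathbf 1$ as a summand, and let $\mathcal B$ consist of the subquotients of its finite direct powers. By [12, 2.14], $\mathcal B$ has a projective generator $P$. Put $\Lambda={\rm End}(P)$. Then ${\rm Hom}(P,-)$ is an equivalence from $\mathcal B$ to finite dimensional right $\Lambda$-modules, with inverse $-\otimes_\Lambda P$. The coend taken over $\mathcal B$ is $F_{\mathcal B}(A)=(P^*\otimes A)\otimes_\Lambda P$, and $F(A)$ is the filtered colimit of these. Put $E_{\mathcal B}=F_{\mathcal B}(\mathbf 1)$.

Let $\mathcal A_\Lambda$ be the category of finite objects with a right $\Lambda$-action. We claim that $T=-\otimes_\Lambda P:\mathcal A_\Lambda\to\mathcal A$ is exact and faithful. Define ${\rm Tor}_n(N)$ as the homology of the bar complex with terms $N\otimes\Lambda^{\otimes n}\otimes P$. Then ${\rm Tor}_0=T$, and there are the usual long exact sequences.

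The isotypic components of the socle of an object are $\Lambda$-stable. Hence a simple object of $\mathcal A_\Lambda$ has the form $A\otimes Q$, with $A$ simple in $\mathcal A$ and $Q$ a simple $\Lambda$-module. For such an object $T(A\otimes Q)=A\otimes(Q\otimes_\Lambda P)\neq0$. Also ${\rm Tor}_1(A\otimes Q)=0$, since $-\otimes_\Lambda P$ is exact on modules. Induction on length proves the claim.

The functor $T$ has right adjoint $-\otimes P^*$, with comonad $-\otimes E_{\mathcal B}$. By Beck's theorem, $T$ is an equivalence from $\mathcal A_\Lambda$ to finite right $E_{\mathcal B}$-comodules. For $Y\in\mathcal B$ it sends $A\otimes{\rm Hom}(P,Y)$ to $(A\otimes Y,A\otimes\rho_Y)$.

(a) As $\mathbf 1$ is simple, transposition gives a monomorphism ${\rm Hom}(P,\mathbf 1)\otimes\mathbf 1\to P^*$ in $\mathcal A_\Lambda$. Tensoring with a finite $A$ and applying $T$ gives $i_{\mathbf 1}:A\to F_{\mathcal B}(A)$, which is therefore a monomorphism. Now take filtered colimits in $\mathcal B$ and in $A$.

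(b) A finite $E$-comodule comes from an $E_{\mathcal B}$-comodule for large $\mathcal B$. It is therefore of the form $A\otimes_\Lambda P$, which is a quotient of $A\otimes P$.

(c) The hypothesis holds already in $A\otimes E_{\mathcal B}$ for some $\mathcal B$ containing $A$ and $Y$. Then $\rho_A$ embeds the comodule $A$ in a quotient of the comodule $(A\otimes Y^*)\otimes Y$. So $\mathbf 1\otimes{\rm Hom}(P,A)$ is a subquotient of $(A\otimes Y^*)\otimes{\rm Hom}(P,Y)$ in $\mathcal A_\Lambda$.

The annihilator $I$ of ${\rm Hom}(P,Y)$ therefore kills ${\rm Hom}(P,A)$. Since $\Lambda/I$ embeds in a finite power of ${\rm Hom}(P,Y)$, the module ${\rm Hom}(P,A)$ is a subquotient of such a power. This proves the first statement. For the second, apply the first to the kernel, with $Y=\mathbf 1$. □

## 4 Objects which commute with the centre

We shall see that a bialgebra acting on $\mathcal Z$ lets every object of $\mathcal Z$ pass its comodules. In this section we describe the finite objects with such a structure.

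**Definition 4.1** An object of $\mathcal P$ is an object $N\in\widehat{\mathcal A}$ with morphisms $\gamma_V:V\otimes N\to N\otimes V$, natural in $V\in\mathcal Z$, such that
$$\gamma_{\mathbf 1}={\rm id},\qquad\gamma_{V\otimes V'}=(\gamma_V\otimes V')(V\otimes\gamma_{V'}).$$
Morphisms in $\mathcal P$ are those commuting with all the $\gamma_V$.

Kernels and cokernels in $\mathcal P$ are calculated in $\widehat{\mathcal A}$, and $N\otimes N'$ has the structure $(N\otimes\gamma'_V)(\gamma_V\otimes N')$. There are two monoidal functors into $\mathcal P$:

* $A\in\widehat{\mathcal A}$ gives $A^+$, with $\gamma_V=\sigma_{V,A}$;
* $W\in\mathcal Z$ gives $W^-$, with $\gamma_V=\sigma_{W,V}^{-1}$.

Since $\sigma_{W,V}^{-1}$ is a morphism in $\mathcal Z$, we have an isomorphism in $\mathcal P$,
$$\sigma_{W,A}:W^-\otimes A^+\to A^+\otimes W^- .\tag{3}$$

For $N\in\mathcal P$ put $\rho_N=\gamma_E(j\otimes N):N\to N\otimes E$. This is natural in $N$, and the definitions give
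$$\rho_{A^+}=\rho_A,\qquad\rho_{W^-}=W\otimes j,\qquad\rho_{N\otimes A^+}=(N\otimes\sigma_{E,A})(\rho_N\otimes A).\tag{4}$$

**Lemma 4.2** *The map $\rho_N$ is a coaction of $E$, and $N^{\rm co}=\ker(\rho_N-N\otimes j)$ is a subobject of $N$ in $\mathcal P$.*

**Proof** Naturality of $\gamma$ along $\epsilon$ gives the counit law. Naturality along $\Delta$ gives
$$(N\otimes\Delta)\rho_N=\gamma_{E\otimes E}(j\otimes j\otimes N)=(\rho_N\otimes E)\rho_N .$$
Now use naturality along $\sigma_{V,E}$, and precompose with $V\otimes j\otimes N$. Since $\sigma_{V,E}(V\otimes j)=j\otimes V$, we get
$$(\rho_N\otimes V)\gamma_V=(N\otimes\sigma_{V,E})(\gamma_V\otimes E)(V\otimes\rho_N).$$
Thus $\rho_N:N\to N\otimes E^+$ is a morphism in $\mathcal P$, and so is $N\otimes j$. □

**Proposition 4.3** *If $\rho_N=N\otimes j$, then $N=W^-$ for some $W\in\mathcal Z$.*

**Proof** First we show that $\gamma$ is natural along every morphism $g:V\to V'$ of $\widehat{\mathcal A}$ between objects of $\mathcal Z$. With $g'$ as in Lemma 3.1,
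$$\gamma_{V'}(g\otimes N)=(N\otimes g')\gamma_{E\otimes V}(j\otimes V\otimes N)=(N\otimes g')(\rho_N\otimes V)\gamma_V=(N\otimes g)\gamma_V .$$

Let $A\in\widehat{\mathcal A}$, and let $A'$ be the cokernel of $j_A$. By Lemma 3.2(a), $j_A$ is the kernel of $F(A)\to A'\to F(A')$. So $\gamma_{F(A)}$ restricts to a map $\chi_A:A\otimes N\to N\otimes A$. Every $h:A\to V$ with $V\in\mathcal Z$ extends to $F(A)$, and hence
$$\gamma_V(h\otimes N)=(N\otimes h)\chi_A.\tag{5}$$

For $f:A\to A''$, the choice $h=j_{A''}f$ shows that $\chi$ is natural. The choice $h={\rm id}_V$ gives $\chi_V=\gamma_V$. Taking $h$ to be the monomorphism $j_A\otimes j_{A''}$ gives
$$\chi_{A\otimes A''}=(\chi_A\otimes A'')(A\otimes\chi_{A''}).$$
As for half braidings, it follows that $\chi$ is invertible. Then $\chi^{-1}$ is the required half braiding on $N$. □

**Proposition 4.4**

*(a) Every finite object of $\mathcal P$ is a quotient of $A^+\otimes W^-$ for some $A\in\mathcal A$ and $W\in Z(\mathcal A)$.*

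*(b) For finite $A,A',W,W'$, every morphism $A'^+\otimes W'^-\to A^+\otimes W^-$ in $\mathcal P$ is a finite sum $\sum f_r\otimes g_r$, with $f_r:A'\to A$ in $\mathcal A$ and $g_r:W'\to W$ in $Z(\mathcal A)$.*

**Proof** (a) By Lemma 3.2(b) there is an epimorphism of $E$-comodules $\pi:A\otimes P\to N$. Put $\pi'=(\pi\otimes P^*)(A\otimes{\rm coev})$. By (4) and naturality of $\rho$ along ${\rm coev}$,
$$\rho_{N\otimes P^{*+}}\,\pi'=(\pi\otimes P^*\otimes E)(A\otimes\rho_{P\otimes P^*}{\rm coev})=\pi'\otimes j .$$
So $\pi'$ lands in $(N\otimes P^{*+})^{\rm co}$. By Proposition 4.3 this finite object has the form $W^-$. The restriction of $N\otimes{\rm ev}$ is a morphism $W^-\otimes P^+\to N$ in $\mathcal P$. It is an epimorphism because $\pi$ factors through it. Now use (3).

(b) By (3) and duality, the morphism corresponds to a morphism $W'^-\to W^-\otimes(A\otimes A'^*)^+$ in $\mathcal P$. This commutes with $\rho$. By (4) and Lemma 3.2(c) it lands in $W\otimes\mathbf 1^{\oplus n}$, for a subobject $\mathbf 1^{\oplus n}$ of $A\otimes A'^*$.

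Its components $g_r:W'^-\to W^-$ are morphisms in $\mathcal P$, so they commute with the half braidings at all objects of $\mathcal Z$. By Lemma 3.2(a) they then commute with the half braidings at all objects of $\widehat{\mathcal A}$. Let $f_r$ correspond to the $n$ maps $\mathbf 1\to A\otimes A'^*$. Undoing the duality and (3) gives $\sum f_r\otimes g_r$. □

## 5 A universal Hopf algebra in the centre

Form the coend
$$L=\int^{W\in Z(\mathcal A)}W^*\otimes W$$
in $\mathcal Z$, with maps $\iota_W:W^*\otimes W\to L$. Put
$$\lambda_W=(W\otimes\iota_W)({\rm coev}\otimes W),\qquad\lambda_{W,W'}=(W\otimes\sigma_{L,W'}\otimes L)(\lambda_W\otimes\lambda_{W'}).$$
By the reconstruction theorem of Majid and Lyubashenko [4, 6], $L$ is a Hopf algebra in $\mathcal Z$. Its structure is fixed by requiring that each $\lambda_W$ is a coaction, that $\lambda_{\mathbf 1}$ is the unit, and that $\lambda_{W\otimes W'}=(W\otimes W'\otimes\mu)\lambda_{W,W'}$.

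Let $B$ be any bialgebra in $\mathcal Z$, and $(N,\lambda)$ a right $B$-comodule in $\widehat{\mathcal A}$. For $V\in\mathcal Z$ and $b:V\otimes B\to V$ put
$$b^N=(N\otimes b)(\sigma_{V,N}\otimes B)(V\otimes\lambda):V\otimes N\to N\otimes V .$$
Coassociativity and naturality of the half braidings give, for any $c:N\to\mathbf 1$,
$$(b*b')^N=(b^N\otimes V')(V\otimes b'^N),\qquad(c\otimes V)\,b^N=b\,(V\otimes(c\otimes B)\lambda).\tag{6}$$
In particular an action $\alpha$ of $B$ on $\mathcal Z$ makes each such comodule an object of $\mathcal P$, with $\gamma_V=\alpha_V^N$.

The following action is the monodromy underlying Lyubashenko's Hopf pairing [6], applied to all objects of $\mathcal Z$.

**Proposition 5.1** *There is an action $\beta$ of $L$ on $\mathcal Z$ with*
$$\beta_V(V\otimes\iota_W)=({\rm ev}\otimes V)(W^*\otimes\sigma_{W,V}^{-1})(\sigma_{V,W^*}\otimes W).\tag{7}$$
*It makes the comodule $(A\otimes W,A\otimes\lambda_W)$ into $A^+\otimes W^-$.*

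**Proof** The right side of (7) is a morphism in $\mathcal Z$, natural in $V$ and dinatural in $W$, so it defines $\beta_V$. The cases $V=\mathbf 1$ and $W=\mathbf 1$ give the counit and unit conditions. Naturality of $\sigma_{V,-}$ along ${\rm coev}$ gives $\beta_V^W=\sigma_{W,V}^{-1}$, which proves the last statement.

A morphism $b:V\otimes L\to V$ is determined by the $b^W$, since
$$b(V\otimes\iota_W)=({\rm ev}\otimes V)(W^*\otimes b^W)(\sigma_{V,W^*}\otimes W).$$
So (6) gives $\beta_{V\otimes V'}=\beta_V*\beta_{V'}$.

By the same argument applied twice, a morphism $b:V\otimes L\otimes L\to V$ is determined by the maps
$$(W\otimes W'\otimes b)(\sigma_{V,W\otimes W'}\otimes L\otimes L)(V\otimes\lambda_{W,W'}).$$
For $b=\beta_V(V\otimes\mu)$ this map is $\beta_V^{W\otimes W'}$. For $b=\beta_V(\beta_V\otimes L)$ it is $(W\otimes\beta_V^{W'})(\beta_V^W\otimes W')$, because $\beta_V$ is a morphism in $\mathcal Z$. Both are equal to $\sigma_{W\otimes W',V}^{-1}$. □

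Given a family $b_V:V\otimes N\to V$ indexed by $V\in\mathcal Z$, its *radical* is the largest subobject $K\subset N$ in $\widehat{\mathcal A}$ such that every $b_V$ vanishes on $V\otimes K$.

**Lemma 5.2** *If $f:A\to N\otimes A'$ satisfies $(b_V\otimes A')(V\otimes f)=0$ for all $V$, then $f$ lands in $K\otimes A'$.*

**Proof** By passing to subobjects we may take $A$, and then $A'$, to be finite. Under duality $f$ corresponds to a map $f':A\otimes{}^*\!A'\to N$ with $b_V(V\otimes f')=0$ for all $V$. So $f'$ lands in $K$. □

**Proposition 5.3** *The radical of $\beta$ is zero. Consequently:*

*(a) if $f:A\to L\otimes A'$ and $(\beta_V\otimes A')(V\otimes f)=0$ for all $V$, then $f=0$;*

*(b) if $f:A\to A'\otimes L$ and $(A'\otimes\beta_V)(\sigma_{V,A'}\otimes L)(V\otimes f)=0$ for all $V$, then $f=0$.*

**Proof** Fix $W\in Z(\mathcal A)$. Let $N=W^{*+}\otimes W^-$, with coaction $\lambda=W^*\otimes\lambda_W$. Let $K\subset N$ be the radical of the family
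$$b_V=\beta_V(V\otimes\iota_W)=({\rm ev}\otimes V)\gamma_V .$$
We have $b_{V\otimes V'}=(b_V\otimes V')(V\otimes\gamma_{V'})$, and this vanishes on $V\otimes V'\otimes K$. By Lemma 5.2, $\gamma_{V'}$ maps $V'\otimes K$ into $K\otimes V'$. Thus $K$ is a subobject in $\mathcal P$.

By Proposition 4.4, $K$ is the image of a map $\sum f_r\otimes g_r:A\otimes W'\to W^*\otimes W$ with the $g_r$ in $Z(\mathcal A)$. Such a map respects the $L$-coactions, so $K$ is a subcomodule. Taking $V=\mathbf 1$ shows that ${\rm ev}$ vanishes on $K$. Hence $\iota_W=({\rm ev}\otimes L)\lambda$ vanishes on $K$.

Now $K$ is the inverse image under $\iota_W$ of the radical of $\beta$, and $L$ is the directed union of the images of the $\iota_W$. So that radical is zero, and (a) follows from Lemma 5.2. For (b), apply (a) to $\sigma_{L,A'}^{-1}f$, using
$$(A'\otimes\beta_V)\sigma_{V\otimes L,A'}=\sigma_{V,A'}(\beta_V\otimes A').\qquad\square$$

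**Theorem 5.4** *Let $\alpha$ be an action of any bialgebra $B\in\mathcal Z$ on $\mathcal Z$. There is a unique morphism $f:B\to L$ with $\alpha_V=\beta_V(V\otimes f)$ for all $V$. It is a morphism of bialgebras in $\mathcal Z$.*

**Proof** Uniqueness follows from Proposition 5.3. For existence, first note that $B$ is the directed union of its finite right subcomodules in $\widehat{\mathcal A}$. Indeed, if $N_0\subset B$ is finite then $\Delta(N_0)\subset N_1\otimes B$ for some finite $N_1$. The inverse image of $N_1\otimes B$ under $\Delta$ is a subcomodule containing $N_0$, and it lies in $N_1$ by the counit law.

Let $N$ be a finite subcomodule, made into an object of $\mathcal P$ by $\alpha$. Proposition 4.4 gives an epimorphism $\pi:A^+\otimes W^-\to N$ in $\mathcal P$. Put $g=(\epsilon\pi\otimes L)(A\otimes\lambda_W)$. Using (6) first for $B$ and then for $L$,
$$\alpha_V(V\otimes\pi)=(\epsilon\otimes V)\alpha_V^N(V\otimes\pi)=(\epsilon\pi\otimes V)\beta_V^{A\otimes W}=\beta_V(V\otimes g).$$
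By Proposition 5.3, $g$ vanishes on $\ker\pi$. It therefore induces a map $N\to L$ with the required property on $V\otimes N$. These maps are unique, so they fit together to give $f:B\to L$.

To see that $f$ is in $\mathcal Z$, insert either $(A\otimes f)\sigma_{B,A}$ or $\sigma_{L,A}(f\otimes A)$ in the expression of Proposition 5.3(b). As $\alpha_V$ and $\beta_V$ are morphisms in $\mathcal Z$, both give $\sigma_{V,A}(\alpha_V\otimes A)$. So the two maps are equal.

Next,
$$\beta_V(V\otimes f\mu)=\alpha_V(\alpha_V\otimes B)=\beta_V(V\otimes\mu(f\otimes f)),$$
so $f$ preserves the product. It preserves the unit for the same reason, and the counit by taking $V=\mathbf 1$.

Finally let $h=\Delta f-(f\otimes f)\Delta$. Calculating $\alpha_{V\otimes V'}$ in two ways gives
$$(\beta_V\otimes\beta_{V'})(V\otimes\sigma_{V',L}\otimes L)(V\otimes V'\otimes h)=0 .$$
Use Proposition 5.3(a) to remove $V$, and then (b) to remove $V'$. We get $h=0$. □

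Every subobject stable under $L$ is therefore stable under $B$. So if any bialgebra determines the category, then $L$ does.

**Theorem 5.5** *Some bialgebra determines $\mathcal Z$ over $\widehat{\mathcal A}$ if and only if every object of $\mathcal A$ is a subquotient of the underlying object of some $W\in Z(\mathcal A)$.*

**Proof** It is enough to consider $L$. Let $V\in\mathcal Z$, and let $n:N\to V$ be a subobject in $\widehat{\mathcal A}$ with cokernel $q:V\to Q$. Put
$$\theta_A=(A\otimes q)\sigma_{V,A}(n\otimes A):N\otimes A\to A\otimes Q .$$
Then $N$ is a subobject in $\mathcal Z$ exactly when $\theta_A=0$ for all finite $A$. From (7), and because ${\rm ev}_W$ is a morphism in $\mathcal Z$,
$$q\beta_V(n\otimes\iota_W)=(Q\otimes{\rm ev})(\sigma_{W^*,Q}\,\theta_{W^*}\otimes W).$$
So $N$ is stable under $L$ exactly when $\theta_W=0$ for all $W\in Z(\mathcal A)$. As $\theta$ is a natural transformation between exact functors, its vanishing passes to subquotients. This proves that the condition is sufficient.

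Conversely, let $E'\subset E$ be the directed union of the images of $i_W$ for $W\in Z(\mathcal A)$. By (1) and the criterion just found, $E'$ is stable under $L$. If $L$ determines $\mathcal Z$, then $E'$ is a subobject in $\mathcal Z$. It contains the image of $j$, so $E'=E$ by freeness. For each finite $A$, the map $\rho_A$ now lands in some $A\otimes{\rm im}(i_W)$, and Lemma 3.2(c) applies. □

**Example 5.6** If $\mathcal A$ is braided, every object has a half braiding, so the condition holds. This covers the representations of any profinite group or affine group scheme over an algebraically closed field.

## 6 A braided Hopf algebra for any group

We return to $X$, $G$ and $M$, and to the notation $X_f$, $X_0$ and $R(X)$ of the introduction. The algebra $R(X)$ is closed under translations and inversion of the argument. It contains the characteristic function of every coset of a subgroup of finite index.

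Put $D=R(X)\otimes kX_f$. We write $f\otimes x$ as a formal sum $\sum_{y\in X}f(y)[y,x]$, and apply formulae to such sums term by term.

**Theorem 6.1** *The following formulae make $D$ a braided Hopf algebra in $\mathcal D$ acting on $\mathcal D$. As an object,*
$$\|[y,x]\|=y^xy^{-1},\qquad[y,x]\triangleleft g=[y^g,x^g].$$
*The action and the product are*
$$
\begin{aligned}
\xi\triangleleft[y,x]&=\delta_{y,\|\xi\|^t}\ \xi\triangleleft tx, &&\text{where } t=\langle[y,x]\rangle,\\
[y,x]\,[y',x']&=\delta_{y',y^{xs}}\ [y^s,x^sx'], &&\text{where } s=\langle[y',x']\rangle .
\end{aligned}
$$
*The unit is $1\otimes e$, and $\epsilon[y,x]=\delta_{y,e}$. The coproduct and antipode are*
$$
\begin{aligned}
\Delta[y,x]&=\sum_{zw=y}[pwp^{-1},pxp^{-1}]\otimes[aza^{-1},ax],\\
S[y,x]&=[(y^x)^{-1},(y^xy^{-1}x)^{-1}],
\end{aligned}
$$
*where in each term of the sum $a=w^xw^{-1}$ and $p=\langle[aza^{-1},ax]\rangle$. In particular $\Delta$ maps $D$ into the algebraic tensor product $D\otimes D$. Every action of a bialgebra $B$ on $\mathcal D$ comes from a unique bialgebra morphism $B\to D$.*

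**Proof** We begin with $\mathcal D_0$, where $t=s=p=e$. Let $\mathcal A$ be the category of finite dimensional $X$-graded vector spaces, with $\|\xi\otimes\eta\|=\|\eta\|\,\|\xi\|$. A half braiding has the form $\xi\otimes\eta\mapsto\eta\otimes\xi\triangleleft\|\eta\|^{-1}$ for a unique compatible right action. So $\mathcal Z=\mathcal D_0$, and by Theorem 5.4 we only have to calculate $L$.

By Proposition 5.3 a homogeneous element of $L$ is determined by its action. Elements of different grades send a homogeneous vector to different grades, so the same is true of every element of $L$. For $\phi\in W^*$ of grade $x^{-1}$ and $\omega\in W$, formula (7) says that $\iota_W(\phi\otimes\omega)$ acts by
$$\xi\mapsto\phi(\omega\triangleleft\|\xi\|^x)\ \xi\triangleleft x .$$
If $\phi\ne0$ then $x$ is a grade of the finite dimensional object $W$, so $x\in X_f$. The coefficient, as a function of $\|\xi\|$, is in $R(X)$. Thus this is the operator of an element $f\otimes x\in D$.

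Conversely let $x\in X_f$. Let $W_1$ have the conjugacy class of $x$ as a homogeneous basis, with the conjugation action. Let $W_2$ be any finite dimensional representation, placed in grade $e$. Take $W=W_1\otimes W_2$. In the first factor, use the sum of the basis as the vector and the coefficient of $x$ as the functional. Varying the data in $W_2$ then gives every $f\otimes x$.

Let $F_y$ be the right regular representation $kX$, in which the basis vector $g$ has grade $y^g$. The coefficients of a formal sum can be read off from its action on the vectors $e\in F_y$. So $L=D$ as a vector space.

Since $\beta_V$ is a morphism, we have $(\xi\triangleleft h)\triangleleft g=(\xi\triangleleft g)\triangleleft(h\triangleleft g)$, and an element of grade $a$ sends grade $y$ to grade $ay$. These facts give the stated $X$-action and grading on $D$. Composition of operators gives the product and unit, and the action on $k$ gives the counit.

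Now let $\xi$ and $\eta$ have grades $w$ and $z$, and put $a=w^xw^{-1}$. By the rule in Definition 2.3, the stated expression for $\Delta[y,x]$ sends $\xi\otimes\eta$ to
$$\delta_{y,zw}\ \xi\triangleleft x\otimes(\eta\triangleleft a^{-1})\triangleleft ax=(\xi\otimes\eta)\triangleleft[y,x].$$
The coefficients of a formal sum of tensors can be read off from its action on the vectors $e\otimes e\in F_w\otimes F_z$. So the stated expression, applied to $f\otimes x$, is the coproduct of $L$.

The stated map $S$ preserves $D$. Indeed it sends a homogeneous $f\otimes x$ of grade $a$ to $f'\otimes(ax)^{-1}$, where $f'(y)=f(xy^{-1}x^{-1})$. Further,
$$\mu(S\otimes D)\Delta[y,x]=\sum_{zw=y}\delta_{z,w^{-1}}\,[(w^x)^{-1},e]=\delta_{y,e}\,(1\otimes e).$$
By uniqueness of convolution inverses, $S$ is the antipode.

Finally we pass to $\mathcal D$ by Proposition 2.2. The action becomes $\beta J$, the product $\mu J$ and the coproduct $J^{-1}\Delta$, and the other maps are unchanged. This gives the formulae in the statement, and preserves the universal property. □

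Suppose that $X$ is finite and $M$ has left division. The Hopf algebra of [1] has a basis $\delta_y\otimes x$, acting by $\xi\mapsto\delta_{y,\|\xi\|}\,\xi\triangleleft x$. The grade $a$ of this element is the solution of $|a|^{-1}y\langle a\rangle=y^x$. With $t=\langle a\rangle$, our element $[y^t,t^{-1}x]$ has the same grade and the same action, so it is the image of $\delta_y\otimes x$ in $D$. This map of bases is injective, and both bases have $|X|^2$ elements. Hence the two Hopf algebras are isomorphic.

## 7 Recovering the category

Let $\Gamma$ be the directed graph on $X$ with an arrow $y\to y'$ whenever $y'$ is conjugate to $y$ and $y'\in GyM$. It has a loop at every vertex. We call $M$ *connected* if there is a directed path from each element to each of its conjugates. Left division gives $GyM=X$ for all $y$, and so implies that $M$ is connected.

**Theorem 7.1** *Let $X$ be any group, $G$ any subgroup, and $M$ any set of left coset representatives containing $e$.*

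*(a) Some bialgebra determines $\mathcal D$ over $\mathcal C$ if and only if $X=GX_f$ and $G\cap X_0=\{e\}$.*

*(b) Some bialgebra determines $\mathcal D$ over vector spaces if and only if $X=X_f$, $X_0=\{e\}$ and $M$ is connected.*

*In each case, when the conditions hold, the braided Hopf algebra $D$ does so.*

We prepare for the proof by listing the operators. For $x\in X_f$ and $a\in X$ put
$$Y(x,a)=\{y\in X:y^x=ay\}=\{y\in X:yxy^{-1}=xa\}.$$
If this set is not empty, then $a\in X_f$ and the set is a coset of the centraliser of $x$. Its characteristic function is therefore in $R(X)$. The space $D$ is spanned by the homogeneous elements $f\otimes x$ with $f$ supported on one such set, and these act by
$$\xi\mapsto f(\|\xi\|^t)\ \xi\triangleleft tx,\qquad t=\langle a\rangle=|a|\,a.\tag{8}$$
For $x=e$ we get all the *multiplication operators* $\xi\mapsto f(\|\xi\|)\xi$ with $f\in R(X)$.

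We need two facts about $X_0$. First, the algebra $R(X)$ separates the cosets of $X_0$, so it takes arbitrary values on finitely many elements lying in distinct cosets. Secondly, permutation representations show that $X_0$ lies in every subgroup of finite index. Hence $X_0$ centralises $X_f$.

**Lemma 7.2** *A $G$-stable subspace of an object of $\mathcal D$ is stable under $D$ if and only if it is stable under $X_f$ and the multiplication operators.*

**Proof** The operator (8) is the action of $|a|\in G$, followed by that of $a\in X_f$, a multiplication operator, and the action of $x\in X_f$. This proves one direction.

For the other, fix $g\in X_f$. The non-empty sets $Y_a=\{y:y^g=ya\}$ form a finite partition of $X$, since $a=(g^y)^{-1}g$. For each of them put $x=a^{-1}g$, and let $f$ be the characteristic function of $Y(x,a)$. Then $f(y^a)=1$ exactly when $y\in Y_a$. The action of $|a|^{-1}$ followed by (8) is $\xi\mapsto f(\|\xi\|^a)\,\xi\triangleleft g$. Summing over $a$ gives the action of $g$. □

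**Proof of Theorem 7.1** By Theorem 6.1, if any bialgebra determines $\mathcal D$ then $D$ does. So we need only consider $D$.

(a) Suppose the conditions hold, and let $N$ be a $D$-stable subobject in $\mathcal C$. By Lemma 7.2 it is stable under $GX_f=X$. Take a vector in $N$ which is homogeneous for the $M$-grading. The $X$-grades of its components lie in one coset of $G$, and so in distinct cosets of $X_0$. The multiplication operators then show that each component is in $N$. Hence $N$ is a subobject in $\mathcal D$.

If $GX_f\neq X$, the span of $GX_f$ in $F_e$ is a subobject in $\mathcal C$. It is $D$-stable by Lemma 7.2, but it is not $X$-stable.

Suppose instead that $GX_f=X$ and $e\neq u\in G\cap X_0$. As $X_0$ centralises $X_f$, the subgroup $G\cap X_0$ is normal in $X$. So every vector of $F_u$ has $M$-grade $e$, and each $f\in R(X)$ acts on $F_u$ as the scalar $f(e)$. The diagonal copy of $kX$ in $F_e\oplus F_u$ is therefore a $D$-stable subobject in $\mathcal C$. It is not $X$-graded.

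(b) Suppose the conditions hold, and let $N\subset V$ be a $D$-stable subspace. Since $X_0=\{e\}$, the multiplication operators show that $N=\bigoplus_yN_y$ is graded.

Let $y\to y^g$ be an arrow, and write $y^g=u^{-1}yt$ with $u\in G$ and $t\in M$. Put $a=u^{-1}t$ and $x=t^{-1}g$. Then $(y^t)^x=y^g=ay^t$, so $y^t\in Y(x,a)$. With $f$ the characteristic function of this set, (8) acts on $V_y$ as $\triangleleft g$. Hence $N_y\triangleleft g\subset N$.

For arbitrary $y$ and $g$, choose a path $y=y_0\to\cdots\to y_n=y^g$ with $n\geq1$. Choose $g_i$ with $y_{i-1}^{g_i}=y_i$, taking the last one so that $g_1\cdots g_n=g$. Applying the previous step $n$ times gives $N_y\triangleleft g\subset N$. So $N$ is a subobject in $\mathcal D$.

Conversely, suppose that $D$ determines $\mathcal D$ over vector spaces. If $u$ is central in $X$, then (8) vanishes on $F_u$ unless $a=e$, and it is then $\xi\mapsto f(u)\,\xi\triangleleft x$. Taking $u=e$, we see that the span of $X_f$ in $F_e$ is $D$-stable. So $X=X_f$, and hence $X_0$ is central. For $u\in X_0$ the diagonal in $F_e\oplus F_u$ is now $D$-stable, which forces $u=e$.

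Finally fix $y\in X$. The tensor product of a vector of grade $y'$ with any homogeneous vector has grade in $Gy'M$. As the action $F_y\otimes D\to F_y$ preserves grades, it can only move the grade of a vector along an arrow of $\Gamma$. So the sum of the graded pieces of $F_y$ at the vertices reachable from $y$ is $D$-stable. It contains $e$, and must therefore be all of $F_y$. Thus $M$ is connected. □

We could weaken Definition 2.4, and ask only that maps commuting with the action be morphisms. The same proof then gives (a) unchanged, and (b) with the directions of the arrows ignored. For necessity, use projections onto the spans considered above, projections onto components of $\Gamma$, and the identity map $F_e\to F_u$. For sufficiency, note that a graded map commuting with $\triangleleft g$ on $V_y$ also commutes with $\triangleleft g^{-1}$ on $V_{y^g}$.

**Proposition 7.3** *If $X$ is finite, then $D$ always determines $\mathcal D$ over $\mathcal C$. If $X$ is finitely generated, then some bialgebra determines $\mathcal D$ over vector spaces if and only if $M$ is connected and the centre of $X$ has finite index.*

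**Proof** A finite group has $X_f=X$ and $X_0=\{e\}$. In a finitely generated group the centre is the intersection of the centralisers of finitely many generators. So it has finite index exactly when $X=X_f$. In that case $X$ is finitely generated and virtually abelian, hence residually finite, and $X_0=\{e\}$. □

**Example 7.4** Let $X=S_4$, acting on the right of $\{1,2,3,4\}$, and let $G=\{e,(12)(34)\}$. Any $M$ meets the normal Klein subgroup $V_4$ in a set $\{e,v\}$ with $v\notin G$. Some $s\in M$ has $svs^{-1}\in G$, and then $s\cdot v=s\cdot e$. So no choice of $M$ has left division.

Now let $M$ consist of the permutations sending $1$ or $4$ to $4$. Then $y'\in GyM$ exactly when $4y'^{-1}$ is in the $G$-orbit of $1y^{-1}$ or of $4y^{-1}$. Colour $y$ by the orbit of $4y^{-1}$, which is $\{1,2\}$ or $\{3,4\}$. There are arrows between any two conjugates of the same colour. There are also arrows from $y$ to all its conjugates whenever $1y^{-1}$ and $4y^{-1}$ are in different orbits. Each non-trivial class has such a $y$ of each colour, namely the inverses of
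$$(12),\ (14);\qquad(12)(34),\ (14)(23);\qquad(123),\ (142);\qquad(1243),\ (1423).$$
So $M$ is connected, and the conclusion of [1] holds for a subgroup for which its hypothesis cannot be met.

**Example 7.5** Let $X=A_4$ with the same $G$, and let $M$ be arbitrary, with $M\cap V_4=\{e,v\}$. Choose $y$ of order three with $yvy^{-1}\in G$. Its conjugacy class is $yV_4$, which consists of two cosets of $G$. For $y'$ in this class,
$$Gy'M\cap yV_4=Gy'\{e,v\}=Gy'.$$
So $M$ is never connected. No bialgebra determines $\mathcal D$ over vector spaces, although $D$ determines it over $\mathcal C$.

**Example 7.6** Let $X$ be a direct sum of any family of finite groups, and let $G$ be normal. Then $X_f=X$, $X_0=\{e\}$ and every $M$ has left division, so the conclusion of [1] holds. For the infinite dihedral group, with $G$ generated by a reflection, $X_f$ is the translation subgroup and $X_0=\{e\}$. Here the conditions of Theorem 7.1(a) hold, and those of (b) fail. For a non-abelian free group $X_f=\{e\}$, so both fail for every proper subgroup $G$.
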